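\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\cols}{\llbracket d\rrbracket}

\title{On subgroups and link-connected multicomplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

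\begin{abstract}
Regular bipartite graphs can be described by subgroups of a free product of two
cyclic groups. Lubotzky, Luria and Rosenthal extended this to every dimension $d$:
the subgroups of the free product of $d+1$ cyclic groups of order $k$ classify the
rooted, colored, $k$-ordered multicomplexes with connected links. We give a short,
self-contained proof of their theorem. Connectedness of the links is a recursion
for certain partitions of the top cells, and the orbit partitions of the group
satisfy the same recursion with the same initial values. This gives both
directions of the correspondence at once. The arboreal complex is not needed for
the proof, and its universal property becomes a corollary.
\end{abstract}


\section{Introduction}

A graph can often be recovered from a group which permutes its edges. Let $C_k$
be the cyclic group of order $k$, and let $K_0,K_1$ be two copies of it. The basic
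example is the following well-known fact.

\begin{proposition}\label{prop:graphs}
For every connected, bipartite, $k$-regular graph there is a subgroup
$H\leq K_0*K_1$ such that the edges of the graph are the cosets $gH$, and the two
ends of $gH$ are the double cosets $K_0gH$ and $K_1gH$, one on each side.
\end{proposition}

To see this, order the edges cyclically around each vertex. Let $K_0$ rotate the
edges around the vertices of one side, and $K_1$ around those of the other. The
vertices correspond to the orbits of these two groups. By connectedness $K_0*K_1$
is transitive on the edges, and we take $H$ to be the stabilizer of one of them.

Lubotzky, Luria and Rosenthal \cite{LLR18} found the analogue in dimension $d$.
Fix $d,k\geq 1$, write $\cols=\{0,\ldots,d\}$, and set
\[
  G=G_{d,k}=K_0*\cdots *K_d,\qquad
  K_J=\langle K_j : j\in J\rangle\quad\text{for } J\subseteq\cols,
\]
where each $K_i=\langle\alpha_i\rangle$ is a copy of $C_k$. Graphs are replaced by
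the objects of a category $\scrC_{d,k}$. These are $d$-dimensional complexes,
possibly with multiple cells, which carry a coloring by $\cols$, a root, and a
transitive action of $C_k$ around each $(d-1)$-cell. The main theorem of
\cite{LLR18} (Theorem 8.2 there, Theorem \ref{thm:main} below) says that taking
the stabilizer of the root is a bijection from the isomorphism classes of
link-connected objects to the subgroups of $G$, and that double cosets give its
inverse. Our aim is a proof not much longer than that of Proposition
\ref{prop:graphs}.

The argument for graphs still recovers the cells of dimensions $d$ and $d-1$, so
the difficulty lies in the lower cells. For $J\subseteq\cols$, consider two
partitions of the set of $d$-cells. In $P_J$, two $d$-cells are equivalent if
deleting their vertices with colors in $J$ leaves the same face. In $O_J$, they
are equivalent if they lie in the same $K_J$-orbit. One has to show that the links
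are connected exactly when $P_J=O_J$ for all $J$. We observe that the definition
of link-connectedness amounts to the recursion
\begin{equation}\label{eq:rec}
  P_J=\bigvee_{i\in J}P_{J\setminus i}\qquad\text{for all $J$ with }|J|\geq 2,
\end{equation}
where $\vee$ is the join of partitions. The $O_J$ always satisfy this recursion,
and they agree with the $P_J$ for $|J|\leq 1$. The theorem follows because a
recursion determines its solution.

The idea of recovering cells as connected classes of top cells is classical. It
underlies the chamber systems of Tits \cite{Tit81} (see also
\cite[Appendix A]{AB08}) and the encoding of complexes by edge-colored graphs
\cite{Vin83,FGG86}. The closest statement we know is \cite[Proposition 4.1]{Mur13},
on finite colored normal pseudomanifolds, which belongs to the case $k=2$. For
these classes as orbits when $k=2$, see \cite[Proposition 2.3]{ACG26}. The
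description of a colored complex by face operators, or by one equivalence
relation for each set of colors, can be found in \cite{GKLR23}.

What we offer is a shorter argument, not a new statement. The proofs in
\cite{LLR18} and \cite{Mur13} treat the two directions separately. In one
direction they first upgrade connectedness of the links to connectedness through
faces of codimension one. This is an induction on paths in
\cite[Proposition 3.5]{LLR18}, and a quoted result in \cite{Mur13}. In the other
direction they analyze the links of the constructed complex. In
\cite[Proposition 7.12]{LLR18} this is done by lifting to the arboreal complex
$T_{d,k}$, after a study of its links, stabilizers and quotient maps. The
recursion \eqref{eq:rec} replaces all of these steps. It uses only the
$1$-skeletons of links, and it requires no links of links, no reduced words and
no universal object.

Sections \ref{sec:prelim} and \ref{sec:category} contain the definitions. The
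recursion is established in Section \ref{sec:action}, and the theorem is proved in
Section \ref{sec:main}, where we also deduce the covering results of \cite{LLR18}.
Section \ref{sec:universal} identifies the link-connected objects with the
quotients of $T_{d,k}$. None of the proofs relies on a result from the works cited.


\section{Preliminaries}\label{sec:prelim}

The \emph{join} $\bigvee_i Q_i$ of partitions $Q_i$ of a set is the partition in
which two points are equivalent if they are connected by a finite chain of points,
any two consecutive ones lying in a common block of some $Q_i$.

Let $G$ act on a set, and let $O_J$ be the partition into $K_J$-orbits. If a group
is generated by some subgroups, then each of its elements is a product of elements
of these subgroups, so its orbit partition is the join of theirs. Hence
\begin{equation}\label{eq:orbits}
  O_{\cols}=\bigvee_{i\in\cols}O_i
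  \qquad\text{and}\qquad
  O_J=\bigvee_{i\in J}O_{J\setminus i}\quad\text{for }|J|\geq 2.
\end{equation}
Here and below we write $i$ for $\{i\}$, and ``countable'' includes finite.


\section{Multicomplexes and their category}\label{sec:category}

In this section we recall the objects of \cite[Section 3]{LLR18} and put them in
a convenient notation.

\subsection{Colored multicomplexes}

A \emph{multicomplex} $X$ is obtained from a simplicial complex on a countable
vertex set by replacing each cell with a nonempty countable set of copies, called
\emph{multicells} (see Remark \ref{rem:infinite}). The vertices and the empty cell
have one copy each. We write $\iota(\Fa)$ for the cell of which $\Fa$ is a copy.
For each face $\sigma$ of codimension one in $\iota(\Fa)$, a \emph{gluing map}
selects a copy $\sg(\Fa,\sigma)$ of $\sigma$. The multicells reached from $\Fa$ in
zero or more such steps are \emph{contained} in $\Fa$. The gluing must be
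\emph{consistent}: if $\Fb,\Fb'$ are contained in $\Fa$ and
$\rho=\iota(\Fb)\cap\iota(\Fb')$ has codimension one in both, then
$\sg(\Fb,\rho)=\sg(\Fb',\rho)$. A \emph{simplicial multimap} is a map of
multicells which lies over a dimension-preserving simplicial map and commutes
with the gluing.

All our multicomplexes are $d$-dimensional and \emph{pure}, meaning that every
multicell is contained in a $d$-multicell. The $d$-multicells are called
\emph{chambers}. A \emph{coloring} is a map from the vertices to $\cols$ which is
injective on each cell. Given a coloring, the \emph{cotype} $t(\Fa)$ is the set of
colors missing from $\Fa$. If $\Fa$ has a vertex $v$ of color $i$, put
$\partial_i\Fa=\sg(\Fa,\iota(\Fa)\setminus v)$, and otherwise put
$\partial_i\Fa=\Fa$. The next lemma is only a change of notation.

\begin{lemma}[Face operators]\label{lem:faces}
A colored multicomplex is the same as a countable set $X$ with a map $t$ to the
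subsets of $\cols$ and commuting maps $\partial_0,\ldots,\partial_d:X\to X$ such
that, with $\partial_J=\prod_{j\in J}\partial_j$,
\begin{enumerate}[(a)]
\item $t(\partial_i\Fa)=t(\Fa)\cup i$, and $\partial_i\Fa=\Fa$ if $i\in t(\Fa)$;
\item exactly one element has cotype $\cols$;
\item every element has the form $\partial_Jx$ with $t(x)=\emptyset$.
\end{enumerate}
The color-preserving simplicial multimaps are the maps which preserve $t$ and
commute with all the $\partial_i$.
\end{lemma}

\begin{proof}
In a colored multicomplex (a)--(c) hold by definition. The identity
$\partial_i\partial_j\Fa=\partial_j\partial_i\Fa$ is trivial unless $i,j$ are
distinct colors of $\Fa$, and then it is consistency for
$\partial_i\Fa,\partial_j\Fa$.

Conversely, given such operators, (a) yields
$\partial_J\partial_L=\partial_{J\cup L}$. Call the elements of cotype
$\cols\setminus i$ the vertices of color $i$, and set
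$\iota(\Fa)=\{\partial_{\cols\setminus i}\,\Fa : i\notin t(\Fa)\}$. Then
$\iota(\partial_j\Fa)$ is $\iota(\Fa)$ without its vertex of color $j$. So the sets
$\iota(\Fa)$ form a colored simplicial complex, the fibers of $\iota$ are the sets
of copies, and the $\partial_j$ define a gluing. It is consistent because $\Fa$
contains at most one element of each cotype $J$, namely $\partial_J\Fa$. Vertices
have one copy by (a), the empty cell has one by (b), and (c) is purity. The two
constructions are mutually inverse.

Finally, a map $f$ which preserves $t$ and commutes with the $\partial_i$ sends
$\iota(\Fa)$ bijectively to $\iota(f(\Fa))$, so it lies over a simplicial map. For
a color-preserving map, commuting with the gluing means commuting with the
$\partial_i$.
\end{proof}

\subsection{Link-connectedness}

Let $\Fb$ have cotype $J$ with $|J|\geq 2$, that is, $\dim\Fb\leq d-2$. The
\emph{link graph} of $\Fb$ is the $1$-skeleton of its link. Its vertices are the
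multicells containing $\Fb$ of cotype $J\setminus i$, for $i\in J$. Its edges are
the multicells $\Fc$ containing $\Fb$ of cotype $J\setminus\{i,j\}$, for distinct
$i,j\in J$, and the ends of $\Fc$ are $\partial_i\Fc$ and $\partial_j\Fc$.

\begin{definition}[Link-connected]
A colored multicomplex is \emph{link-connected} if all of its link graphs,
including that of the empty cell, are connected.
\end{definition}

\subsection{Orderings and the category $\scrC_{d,k}$}

A \emph{$k$-ordering} assigns to each $(d-1)$-multicell $\Fb$ a transitive action
$\omega_\Fb$ of $C_k$ on the chambers containing $\Fb$. In particular there are at
most $k$ such chambers. A multicomplex is \emph{$d$-lower path connected} if any
two chambers are joined by a chain of chambers in which consecutive ones contain
a common $(d-1)$-multicell.

\begin{definition}[The category]
An \emph{object} of $\scrC_{d,k}$ is a colored, $d$-lower path connected
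multicomplex together with a $k$-ordering and a chamber $x_0$, the \emph{root}. A
\emph{morphism} is a simplicial multimap $f$ which preserves the colors and the
root and intertwines $\omega_\Fb$ with $\omega_{f(\Fb)}$ for every
$(d-1)$-multicell $\Fb$. The link-connected objects form $\scrC_{d,k}^{lc}$.
\end{definition}


\section{Group action on the chambers}\label{sec:action}

For a colored multicomplex $X$, let $P_J$ be the partition of the chambers into
the fibers of $\partial_J$. It has one block for each multicell $\Fb$ of cotype
$J$, consisting of the chambers which contain $\Fb$. If $L\subseteq J$, then $P_L$
refines $P_J$, since $\partial_J=\partial_J\partial_L$.

\subsection{Orderings as actions}\label{subsec:orderings}

To give a transitive action of $C_k$ on each block of $P_i$ is to give an action
of $K_i$ on all the chambers, with these blocks as its orbits. To give an action
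of every $K_i$ is to give an action of their free product. Thus \emph{a
$k$-ordering is the same as an action of $G$ on the chambers such that}
\begin{equation}\label{eq:initial}
  O_J=P_J\qquad\text{for }|J|\leq 1.
\end{equation}
(For $J=\emptyset$ both sides are the partition into singletons.) By
\eqref{eq:orbits}, $X$ is $d$-lower path connected exactly when this action is
transitive. A color-preserving multimap respects the orderings exactly when it is
$G$-equivariant on the chambers.

\subsection{Link-connectedness as a recursion}

\begin{proposition}\label{prop:key}
An object of $\scrC_{d,k}$ is link-connected if and only if $P_J=O_J$ for every
$J\subseteq\cols$.
\end{proposition}

\begin{proof}
Let $\Fb$ have cotype $J$, with $|J|\geq 2$. Each chamber $x$ containing $\Fb$
spans a clique in the link graph of $\Fb$, with vertices
$\partial_{J\setminus i}\,x$ and edges $\partial_{J\setminus\{i,j\}}\,x$. By
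purity, these cliques cover all the vertices and edges. So the link graph is
connected if and only if any two of the cliques are joined by a chain of them in
which consecutive ones share a vertex. The cliques of $x$ and $y$ share a vertex
precisely when $x$ and $y$ lie in one block of $P_{J\setminus i}$ for some
$i\in J$. As each $P_{J\setminus i}$ refines $P_J$, the link graph is connected if
and only if the chambers containing $\Fb$ form a single block of
$\bigvee_{i\in J}P_{J\setminus i}$. Letting $\Fb$ vary, we see that
link-connectedness is equivalent to \eqref{eq:rec}.

By induction on $|J|$, a family of partitions satisfying \eqref{eq:rec} is
determined by its members with $|J|\leq 1$. The family $(O_J)$ satisfies the
recursion by \eqref{eq:orbits}, and it has the same initial members as $(P_J)$ by
\eqref{eq:initial}. Hence $(P_J)$ satisfies \eqref{eq:rec} if and only if it
equals $(O_J)$.
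\end{proof}


\section{From subgroups to multicomplexes and back}\label{sec:main}

\subsection{The two constructions}

\begin{definition}[The subgroup of an object]
For $X\in\scrC_{d,k}$, let $\CH(X)\leq G$ be the stabilizer of the root.
\end{definition}

\begin{definition}[The multicomplex of a subgroup]
For $H\leq G$, let $\FX(H)$ be the set of pairs $[J,g]=(J,K_JgH)$, where
$J\subseteq\cols$ and $g\in G$, with
\[
  t([J,g])=J,\qquad \partial_i[J,g]=[J\cup i,g].
\]
Identify the elements of cotype $\emptyset$ with the cosets $gH$, let $G$ act on
them by left multiplication, and take the coset $H$ as the root.
\end{definition}

The $\partial_i$ are well defined because $K_J\leq K_{J\cup i}$. This is the
construction denoted $(\widetilde{\FX}_{d,k}(H),\gamma_H,\omega_H,[e]_H)$ in
\cite[Section 7.1]{LLR18}, where our $[J,g]$ is written $[K_Jg]_H$.

\subsection{The classification}

\begin{theorem}[Lubotzky--Luria--Rosenthal]\label{thm:main}~
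\begin{enumerate}[(1)]
\item For every $H\leq G$, we have $\FX(H)\in\scrC_{d,k}^{lc}$ and
$\CH(\FX(H))=H$.
\item Every $X\in\scrC_{d,k}^{lc}$ is isomorphic to $\FX(\CH(X))$.
\end{enumerate}
Hence $H\mapsto\FX(H)$ is a bijection from the subgroups of $G_{d,k}$ to the
isomorphism classes of link-connected objects of $\scrC_{d,k}$.
\end{theorem}

\begin{proof}~
\begin{enumerate}[(1)]
\item The operators of $\FX(H)$ commute and satisfy (a) of Lemma \ref{lem:faces}.
Condition (b) holds since $K_{\cols}=G$, and (c) holds since
$[J,g]=\partial_J(gH)$. The last formula also shows that the fibers of
$\partial_J$ on $G/H$ are the $K_J$-orbits, so $P_J=O_J$ for all $J$. In particular
\eqref{eq:initial} holds, and as $G$ is transitive on $G/H$, Subsection
\ref{subsec:orderings} shows that $\FX(H)$ is an object. It is link-connected by
Proposition \ref{prop:key}, and the stabilizer of its root is $H$.

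\item Let $H=\CH(X)$. By Proposition \ref{prop:key}, for all $J$ and all
$g,g'\in G$,
\begin{equation}\label{eq:equiv}
  \partial_J(g'.x_0)=\partial_J(g.x_0)
  \iff g'.x_0\in K_Jg.x_0
  \iff g'\in K_JgH.
\end{equation}
Therefore the cotype-preserving map
\begin{equation}\label{eq:map}
  \FX(H)\to X,\qquad [J,g]\mapsto\partial_J(g.x_0),
\end{equation}
is well defined and injective. It is onto because $X$ is pure and $G$ is
transitive on its chambers. It commutes with the $\partial_i$, preserves the root
and is equivariant on chambers. Its inverse then has the same properties, so it
is an isomorphism.
\end{enumerate}
An isomorphism restricts to an equivariant, root-preserving bijection of
chambers. Thus isomorphic objects have the same subgroup, and the last assertion
follows from (1) and (2).
\end{proof}

\begin{remark}\label{rem:infinite}
Multiplicities are declared finite in \cite{LLR18}, but part (1) requires
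countable ones if it is to hold for every $H$. Let $G_{2,2}$ act transitively on
$\mathbb Z$ by $\alpha_i.n=i-n$, and let $H$ be the stabilizer of $0$. For
$i\neq j$ the element $\alpha_i\alpha_j$ is a nonzero translation, so $\FX(H)$ has
finitely many vertices and infinitely many triangles. Our convention only enlarges
the class of objects to which part (2) applies.
\end{remark}

\subsection{Some consequences of Theorem \ref{thm:main}}

In every object, link-connected or not, $O_j=P_j$ refines $P_J$ for $j\in J$.
Hence
\begin{equation}\label{eq:constant}
  \partial_J\text{ is constant on each $K_J$-orbit of chambers.}
\end{equation}

\begin{corollary}[Morphisms]\label{cor:morphisms}
Let $Z\in\scrC_{d,k}^{lc}$ and $X\in\scrC_{d,k}$. A morphism $Z\to X$ exists if
and only if $\CH(Z)\leq\CH(X)$. In that case it is unique and surjective.
\end{corollary}

\begin{proof}
We may assume $Z=\FX(H)$. A morphism sends $gH$ to $g.x_0$, so it must be given by
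\eqref{eq:map}. It is therefore unique and surjective, and $H$ fixes $x_0$.
Conversely, if $H$ fixes $x_0$, then \eqref{eq:map} is well defined by
\eqref{eq:constant}, and it is a morphism as before.
\end{proof}

The next two statements are Theorem 8.7 and Corollary 8.6 of \cite{LLR18}. The
second is their analogue of Leighton's graph covering theorem.

\begin{corollary}[The link-connected cover]
Let $X\in\scrC_{d,k}$ and $H=\CH(X)$. The morphism $\pi:\FX(H)\to X$ is bijective
in dimensions $d$ and $d-1$, and every morphism from a link-connected object to
$X$ factors through it. Up to isomorphism, $\FX(H)$ is the only link-connected
object with a morphism to $X$ having this factorization property.
\end{corollary}

\begin{proof}
For $|J|\leq1$, the equivalences \eqref{eq:equiv} hold in $X$ by
\eqref{eq:initial}, which gives the bijectivity. If $Z$ is link-connected and
$\varphi:Z\to X$ is a morphism, then $\CH(Z)\leq H$. So there is a morphism
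$\psi:Z\to\FX(H)$, and $\pi\psi=\varphi$ by uniqueness. If $\varphi$ also has the
factorization property, then $H\leq\CH(Z)$ as well, and $Z\cong\FX(H)$.
\end{proof}

\begin{corollary}[Common covers]
Any two finite objects $X_1,X_2\in\scrC_{d,k}$ are images, under surjective
morphisms, of one finite link-connected object.
\end{corollary}

\begin{proof}
The subgroups $\CH(X_1)$ and $\CH(X_2)$ have finite index, hence so does their
intersection $H$. Apply Corollary \ref{cor:morphisms} with $Z=\FX(H)$.
\end{proof}


\section{The arboreal complex as the universal element}\label{sec:universal}

We finish by recovering the geometric form of the correspondence. The
\emph{arboreal complex} $T_{d,k}$ of Parzanchevski and Rosenthal \cite{PR17} grows
in generations from a single $d$-cell $\CT$, which is generation $0$. To form
generation $n+1$, one attaches $k-1$ further $d$-cells to each $(d-1)$-cell that
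first appeared in generation $n$, each with a \emph{new vertex} of its own. Every
$(d-1)$-cell then lies in exactly $k$ chambers, so $k$-orderings exist. A coloring
of $\CT$ extends to $T_{d,k}$ by giving each new vertex the color missing from the
face of attachment. With any coloring, any $k$-ordering and the root $\CT$, the
complex $T_{d,k}$ is an object of $\scrC_{d,k}$.

\begin{proposition}\label{prop:tree}
For every choice of coloring and $k$-ordering, $T_{d,k}\cong\FX(\{e\})$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that $T_{d,k}$ is link-connected
and that $\CT$ has trivial stabilizer.

List the chambers in a sequence, generation by generation, and let $\sigma$ be a
cell of cotype $J$. Suppose that a chamber $x$ contains $\sigma$ and is not the
first to do so. Then its new vertex is not in $\sigma$, so the color $i$ of that
vertex lies in $J$. The face $\partial_ix$ contains $\sigma$ and belongs to an
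earlier chamber, which is in the $K_i$-orbit of $x$. By induction, all the chambers
containing $\sigma$ lie in one $K_J$-orbit. Together with \eqref{eq:constant} this
gives $P_J=O_J$, and Proposition \ref{prop:key} applies.

Next, let $x$ be a chamber of generation $n$ which has no new vertex of color $j$
(for $x=\CT$ every $j$ qualifies). Then $\partial_jx$ first appears with $x$. The
other $k-1$ chambers containing it thus have generation $n+1$ and a new vertex of
color $j$. The group $K_j$ has order $k$ and is transitive on these $k$ chambers,
so each of its nontrivial elements sends $x$ to one of the others. Now any
$g\neq e$ is a product $g_m\cdots g_1$ of $m\geq1$ nontrivial elements of the
factors $K_j$, with consecutive terms in different factors. By induction $g.\CT$
has generation $m$, so $g.\CT\neq\CT$.
\end{proof}

\begin{corollary}[Universality and quotients]
There is exactly one morphism from $T_{d,k}$ to each object of $\scrC_{d,k}$. The
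group $G$ acts on $T_{d,k}$ from the right, preserving the coloring and the
ordering, and $\FX(H)=T_{d,k}/H$ for every $H\leq G$. Thus the link-connected
objects are, up to isomorphism, exactly these quotients.
\end{corollary}

\begin{proof}
Identify $T_{d,k}$ with $\FX(\{e\})$. The first assertion is then Corollary
\ref{cor:morphisms}. The right action is $(J,K_Jg).h=(J,K_Jgh)$, which preserves
cotypes and commutes with the $\partial_i$ and with the left action on chambers.
The $H$-orbits are exactly the fibers of the surjective morphism
$(J,K_Jg)\mapsto(J,K_JgH)$ onto $\FX(H)$. So $\FX(H)$ is the set of $H$-orbits of
cells, with the induced gluing, coloring, ordering and root. The last assertion
follows from Theorem \ref{thm:main}.
\end{proof}


\end{document}
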